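\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bydef}{\mathrel{\mathop:}=}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem*{THM}{Main Result}

\title{Counting Flat Points on Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flat points. Pl\"ucker formula. Gauss map. Hessian metric.}

\begin{document}
\begin{abstract}
This work extends Pl\"ucker's count of the flexes of a plane curve to smooth complex hypersurfaces of any dimension.
The points where the tangent hyperplane has excess contact are counted, with weights, by intersecting minors of the Hessian matrix, and the resulting inequality is sharp in every degree and dimension.
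The extremal hypersurfaces are then characterized through the curvature of their Hessian metric.
\end{abstract}
\maketitle

\section{Introduction}
Let \(V\) be a complex vector space of dimension \(n+1\geq3\), and let \(X\subset\P(V)=\P^n\) be a smooth hypersurface, defined by a form \(F\) of degree \(d\geq3\).
For \(p\in X\), the contact of \(X\) with its tangent hyperplane is measured by the multiplicity:
\[
  m_p\bydef\mult_p\bigl(X\cap T_pX\bigr),
  \qquad 2\leq m_p\leq d.
\]
The point \(p\) is \textsl{flat} if \(m_p\geq3\), that is, if the second fundamental form vanishes at \(p\).

For \(n=2\), flat points are flexes, and Pl\"ucker's formula counts them:
\[
  \sum_{p\in X}(m_p-2)=3\,d\,(d-2).
\]
For \(n\geq3\), flatness imposes \(n(n-1)/2\) conditions on a point that has only \(n-1\) parameters.
A general hypersurface thus has no flat point, and no formula depending only on \(n\) and \(d\) can count them.
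A smooth hypersurface nevertheless has only finitely many flat points, so the counterpart of Pl\"ucker's formula is an extremal problem:
how many can there be, of which multiplicities, and which hypersurfaces have the most?

\medskip
Special cases have been studied from several directions.
On a cubic surface, flat points are the \textsl{Eckardt points}, and there are at most \(18\) of them (\cite[Chap.~9]{Dolgachev}).
On a cubic threefold there are at most \(30\) (\cite{Roulleau}).

In \cite{CP}, the points with \(m_p=d\) appear in connection with log canonical thresholds.
In \cite{CC}, where they are called \textsl{star points}, the authors describe some of their configurations and prove that they are finite in number.

In \cite{GK,EKS}, flat points of surfaces are a basic tool of incidence geometry, because a smooth point lying on three lines of a surface is flat.
They are described there by equations of degree \(3d-4\), from which B\'ezout's theorem gives a bound of order \(9d^3\).

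In the present paper, we prove a sharp inequality that takes all flat points into account, in every dimension, and we characterize the case of equality.

\medskip
The statement needs two definitions.
A flat point \(p\) is \textsl{ordinary} if the projectivized tangent cone of \(X\cap T_pX\) at \(p\) is smooth.
The \textsl{Hessian metric} of \(F\) is the holomorphic metric:
\[
  \sum_{i,j}\frac{\partial^2F}{\partial x_i\partial x_j}\,\dd x_i\,\dd x_j,
\]
defined on the open subset of \(V\) where it is nondegenerate.
The problem of finding the forms for which this metric has zero curvature is studied by Totaro \cite{Totaro}, following Wilson \cite{Wilson}.
Sums of forms in separate groups of at most two variables have this property, and so do the invariants of least degree of the Shephard groups (\cite{OS,Dubrovin}).

\begin{THM}
For any smooth hypersurface \(X\subset\P^n\) of degree \(d\geq3\), one has:
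\[
  \sum_{p\in X}(m_p-2)^{n-1}
  \leq
  \binom{n+1}{2}\,d\,(d-2)^{n-1}.
\]
For \(n\geq3\), equality holds if and only if the Hessian metric of \(F\) has zero curvature and every flat point of \(X\) is ordinary.
\end{THM}

The Fermat hypersurface gives equality for all \(n\) and \(d\).
In \(\P^3\), so does a general surface of the form \(f_1(x_0,x_1)+f_2(x_2,x_3)=0\), and so does the surface of degree \(12\) invariant under the reflection group \(G_{32}\).

The inequality also has the right order of magnitude for each multiplicity separately.
For \(3\leq m\leq d\), let \(M_n(d,m)\) be the largest number of points with \(m_p\geq m\) on a smooth hypersurface of degree \(d\) in \(\P^n\).
Together with a construction given at the end of \S3, the main result yields:
\begin{equation}
  \label{eq:order}
  d\,\Bigl\lfloor\frac dm\Bigr\rfloor^{n-1}
  \leq
  M_n(d,m)
  \leq
  \binom{n+1}{2}\,d\,\Bigl(\frac{d-2}{m-2}\Bigr)^{n-1}.
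\end{equation}
Thus \(M_n(d,m)\) has order \(d^n/m^{n-1}\), uniformly in \(d\) and \(m\).

As another consequence, let \(\ell_p\) be the number of lines of a smooth surface \(X\subset\P^3\) that pass through \(p\).
These lines lie in \(T_pX\), so \(\ell_p\leq m_p\) and:
\[
  \sum_{\ell_p\geq3}(\ell_p-2)^2\leq6\,d\,(d-2)^2,
\]
again with equality for the Fermat surface.

\medskip
The proof of the main result has three parts.
\begin{description}[wide]
\item[\scshape Step 1]
Intersect, on \(X\), general combinations of the minors of sizes \(n+1,n,\dotsc,3\) of the Hessian matrix.
The finiteness of the Gauss map makes this intersection proper, and the inequality follows.
\item[\scshape Step 2]
Observe that equality forces the kernel of the Hessian matrix to be constant along each component of the divisor of \(X\) where this matrix degenerates.
\item[\scshape Step 3]
Show that the kernels are constant exactly when the curvature vanishes.
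This is the main work.
It shows along the way that a nonsingular form in at least four variables whose Hessian metric has zero curvature has a Hessian determinant that is a product of linear forms, as was known for Shephard groups (\cite{OS}).
\end{description}

\subsection*{Remaining questions}
We do not determine the exact value of \(M_n(d,m)\) for \(m<d\).
For the total number of flat points on a surface, our results give:
\[
  4\,d\,(d-2)^2+2d\leq M_3(d,3)\leq6\,d\,(d-2)^2.
\]
Nor do we give a complete list of the forms with zero curvature.
Theorem \ref{thm:kernel} below attaches a weighted hyperplane arrangement to each nonsingular one when \(n\geq3\), but we do not classify these arrangements.

\section{Hessian matrix and Gauss map of a smooth hypersurface}
The material of this section is classical (\textit{cf.} \cite[\S1.1]{Dolgachev}).
We set:
\[
  r\bydef n-1=\dim X.
\]

\subsection*{Finite maps}
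A holomorphic map between manifolds of the same dimension will be called \textsl{finite} if its fibers are discrete.

\begin{Lem}
\label{lem:finite}
Let \(G\) be a finite map.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The locus where \(\dd G\) has corank at least \(j\) has codimension at least \(j\).
\item Near a general point of a component of the critical set, \(G(t,y)=(t^a,y)\) in suitable coordinates, with \(a\geq2\).
\item A holomorphic vector field on the target that is tangent to the set of critical values lifts to a holomorphic vector field on the source.
\end{enumerate}
\end{Lem}
\begin{proof}
The restriction of \(G\) to an irreducible analytic subset is generically an immersion, which gives (a).
At a general point of a critical component \(\{t=0\}\), choose coordinates \((z,y)\) on the target in which the image of this component is \(\{z=0\}\).
Then \((t,y\circ G)\) are coordinates on the source, and \(z\circ G\) is a power of \(t\) times a unit.
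Absorbing the unit gives (b).
In these coordinates, \(z\,\partial_z\) and the fields \(\partial_{y_i}\) lift holomorphically.
So the lift in (c) is holomorphic outside codimension two, hence everywhere.
\end{proof}

\subsection*{Degeneracy loci of the Hessian matrix}
As \(X\) is smooth, the homogeneous map \(\nabla F\colon V\to V^\vee\) vanishes only at the origin.
It is therefore finite, and so is the Gauss map of \(X\).
Its differential is the \textsl{Hessian matrix} \(H(x)\colon V\to V^\vee\), which we also view as a symmetric bilinear form.
Euler's identity reads:
\begin{equation}
  \label{eq:euler}
  H(x)\,x=(d-1)\,\nabla F(x).
\end{equation}
We use the same letter for a point of \(\P(V)\) and for a vector above it, and we write \(\widehat Z\subset V\setminus\{0\}\) for the cone over \(Z\subset\P(V)\).
Set:
\[
  \Sigma_j\bydef\bigl\{p\in X\colon\dim\ker H(p)\geq j\bigr\}.
\]

A \textsl{chart at \(p\in X\)} is a system of linear coordinates in which \(p=(1,0,\dotsc,0)\) and \(T_pX=\{x_n=0\}\).
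With \(y\bydef(x_1,\dotsc,x_r)\), one then has, near \(p\) in \(\{x_0=1\}\):
\[
  F=u\cdot\bigl(x_n-g(y)\bigr),
\]
where \(u\) is a unit and \(g\) has order \(m=m_p\).
We denote by \(g_m\) the initial form of \(g\), and by \(g''\) its matrix of second derivatives.
A flat point is ordinary if and only if \(\nabla g_m\) is finite.

\begin{Lem}
\label{lem:chart}
In a suitable holomorphic frame near \(p\), the matrix \(H|_X\) is the direct sum of an invertible \(2\times2\) matrix and of \(-u\,g''\).
The germ \(\nabla g\) is finite.
Consequently \(\Sigma_j\) has codimension at least \(j\) in \(X\), and \(\Sigma_r\) is the finite set of flat points.
\end{Lem}
\begin{proof}
Along \(X\), consider the frame made of the position vector \(x\), of \(e_n\), and of the tangent vectors \(\tau_i\bydef e_i+(\partial_ig)\,e_n\), for \(i=1,\dotsc,r\).
By \eqref{eq:euler}:
\[
  H(x,x)=0,\qquad H(x,\tau_i)=0,\qquad H(x,e_n)=(d-1)\,u.
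\]
Differentiating \(F(1,y,g(y))=0\) twice gives \(H(\tau_i,\tau_j)=-u\,\partial_i\partial_jg\).
Adding a suitable multiple of \(x\) to each \(\tau_i\) makes it orthogonal to \(e_n\), and changes none of these values.

If \(\nabla g\) vanished on a curve through \(0\), then so would \(g\), and the Gauss map would contract this curve.
So \(\nabla g\) is finite, and Lemma \ref{lem:finite}(a) applies.
\end{proof}

We will estimate local intersection numbers with the following result (\cite[\S12.4]{Fulton}).
\begin{Thm}
\label{thm:mult}
Let \((R,\mathfrak m)\) be the local ring of a smooth variety at a subvariety of codimension \(c\), and let \(s_1,\dotsc,s_c\) be a system of parameters with \(s_j\in\mathfrak m^{a_j}\) and \(a_j\geq1\).
Then:
\[
  \operatorname{length}R/(s_1,\dotsc,s_c)\geq a_1\dotsm a_c.
\]
At a closed point, equality holds if and only if the homogeneous parts of degree \(a_j\) of the \(s_j\) have no common zero except the origin.
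\end{Thm}

\subsection*{Curvature of the Hessian metric}
Consider the matrix of rational \(1\)-forms on \(V\):
\[
  A\bydef H^{-1}\dd H,
  \qquad\text{which satisfies}\qquad
  \dd A=-A\wedge A.
\]
The third derivatives of \(F\) being symmetric, the Levi-Civita connection of the Hessian metric is \(\dd+\frac12A\).
Its curvature is:
\begin{equation}
  \label{eq:curv}
  \tfrac12\,\dd A+\tfrac14\,A\wedge A=\tfrac14\,\dd A.
\end{equation}

\section{Counting flat points}
\subsection*{Intersection of minors of decreasing size}
For \(j=1,\dotsc,r\), let:
\[
  L_j\subset H^0\bigl(X,\mathcal O_X\bigl((n+2-j)(d-2)\bigr)\bigr)
\]
be the span of the minors of size \(n+2-j\) of \(H\).
Its base locus is \(\Sigma_j\).
Call a sequence of sections \(s_j\in L_j\) \textsl{proper} if, for every \(j\), the set:
\[
  Z_j\bydef\{s_1=\dotsb=s_j=0\}\subset X
\]
has pure codimension \(j\); we put \(Z_0\bydef X\).
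Successive general choices give a proper sequence.
Indeed, the components of \(Z_{j-1}\) have codimension \(j-1\), so by Lemma \ref{lem:chart} none of them lies in the base locus of \(L_j\).

The argument applies to all the loci \(\Sigma_c\) at once.
Let \(Z\) be an irreducible component of \(\Sigma_c\) that has codimension exactly \(c\).
It is not contained in \(\Sigma_{c+1}\).
Over the local ring \((\mathcal O_{X,Z},\mathfrak m)\), row and column operations therefore reduce \(H\) to the direct sum of an identity matrix and of a \(c\times c\) matrix \(B\) with entries in \(\mathfrak m\).
The entries of \(B\) generate the same ideal as \(L_c\).
Let \(k_Z\geq1\) be the largest integer such that they all lie in \(\mathfrak m^{k_Z}\).

\begin{Thm}
\label{thm:ineq}
For \(c=1,\dotsc,r\), one has:
\[
  \sum_Z k_Z^{\,c}\,\deg Z
  \leq
  \binom{n+1}{c}\,d\,(d-2)^c,
\]
where \(Z\) runs through the components of codimension \(c\) of \(\Sigma_c\).
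\end{Thm}
\begin{proof}
Take a proper sequence.
Each \(Z\) is a component of \(Z_c\).
For \(j\leq c\), the section \(s_j\) lies in the ideal generated by the minors of size \(c+1-j\) of \(B\), hence in \(\mathfrak m^{(c+1-j)k_Z}\).
By Theorem \ref{thm:mult}, the intersection of the divisors of \(s_1,\dotsc,s_c\) has multiplicity at least \(c!\,k_Z^{\,c}\) along \(Z\).
B\'ezout's theorem now gives:
\[
  c!\sum_Zk_Z^{\,c}\,\deg Z
  \leq
  d\prod_{j=1}^c(n+2-j)(d-2)
  =
  c!\,\binom{n+1}{c}\,d\,(d-2)^c.
  \qedhere
\]
\end{proof}

For \(c=r\), the components \(Z\) are the flat points, and one can take \(B=g''\), so that \(k_p=m_p-2\).
This proves the inequality of the main result.

\medskip
From now on we assume \(n\geq3\), and we turn to the case of equality.

\subsection*{Gradient maps branched along hyperplanes}
We need three local lemmas.
In the first two, \(g\) is a holomorphic germ of order \(m\geq3\) at \(0\in\C^c\), such that:
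\begin{equation}
  \label{eq:hyp}
  \begin{minipage}{0.82\textwidth}
  the map \(\nabla g\) is finite, and on each branch \(C\) of \(\{\det g''=0\}\), one has \(\partial_{v_C}g=0\) for some constant vector \(v_C\neq0\).
  \end{minipage}
\end{equation}
So \(\nabla g\) maps \(C\) onto the germ of the hyperplane \(v_C^\perp\).
At a general point of \(C\), the image of \(g''\) is then \(v_C^\perp\), and by symmetry its kernel is \(\C v_C\).

By Lemma \ref{lem:finite}(c), the radial vector field of the target lifts to a holomorphic vector field \(\xi\):
\begin{equation}
  \label{eq:xi}
  g''\,\xi=\nabla g.
\end{equation}
Its flow preserves the fiber of \(\nabla g\) over \(0\), so \(\xi(0)=0\).
Let \(\Lambda\) be the linear part of \(\xi\) at \(0\).

\begin{Lem}
\label{lem:homog}
If \(\det g_m''\not\equiv0\), then \(\Lambda\) is scalar.
If \(\Lambda\) is scalar, there are local coordinates \(s=y+O(|y|^2)\) such that \(\nabla g(y)=(\nabla g_m)(s)\); in particular \(\nabla g_m\) is finite.
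\end{Lem}
\begin{proof}
The terms of degree \(m-1\) in \eqref{eq:xi} give:
\[
  g_m''(y)\,\Lambda y=\nabla g_m(y)=\tfrac1{m-1}\,g_m''(y)\,y.
\]
Under either hypothesis, it follows that \(\Lambda=\frac1{m-1}\mathrm{Id}\).
By Poincar\'e's linearization theorem, \(\xi=\frac1{m-1}\sum s_i\,\partial_{s_i}\) in some coordinates \(s=y+O(|y|^2)\).
Equation \eqref{eq:xi} says that \(\xi(\partial_ig)=\partial_ig\) for all \(i\).
So each \(\partial_ig\) is homogeneous of degree \(m-1\) in \(s\), and equals its initial form.
\end{proof}

\begin{Lem}
\label{lem:plane}
If \(c=2\), each branch \(C\) is smooth, and is not tangent to \(v_C\) at \(0\).
\end{Lem}
\begin{proof}
Assume first that \(\Lambda\) is scalar.
In the coordinates \(s\) of Lemma \ref{lem:homog}, the branch \(C\) is a line \(\C q\), along which the differential of \(\nabla g\) has the constant kernel \(\ker g_m''(q)\).
Letting the point tend to \(0\) gives \(g_m''(q)\,v_C=0\).
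But \(g_m''(q)\,q=(m-1)\nabla g_m(q)\neq0\), so \(v_C\notin\C q\).

Assume now that \(\Lambda\) is not scalar.
Differentiating \eqref{eq:xi} gives \(\xi(g'')+g''\,\dd\xi=g''\), so the matrix \(g''\,\dd\xi\) is symmetric.
Along \(C\), we get:
\[  g''\,\dd\xi\;v_C=(\dd\xi)^{\mathsf T}g''\,v_C=0.
\]
Hence \(v_C\) is an eigenvector of \(\dd\xi\) at general points of \(C\), and by continuity an eigenvector of \(\Lambda\).
The \(v_C\) thus have at most two directions, which we take as coordinate axes.

The map \(\nabla g\) is then unramified outside the preimage of the two axes.
A normal covering of this kind is the toric one defined by a sublattice of \(\Z^2\), and it is smooth only when this sublattice is of the form \(a\Z\times b\Z\) (\textit{cf.} \cite[III.5]{BHPV}).
There are therefore local coordinates \(\gamma_1,\gamma_2\) with:
\[
  \partial_1g=\gamma_1^{\,a},
  \qquad
  \partial_2g=\gamma_2^{\,b},
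\]
and \(a,b\geq2\) because \(g''(0)=0\).
The branches are \(\{\gamma_i=0\}\), with vectors \(e_i\).
Equality of the mixed derivatives reads:
\[
  a\,\gamma_1^{\,a-1}\,\partial_2\gamma_1=b\,\gamma_2^{\,b-1}\,\partial_1\gamma_2.
\]
So \(\gamma_2\) divides \(\partial_2\gamma_1\), and \(\gamma_1\) divides \(\partial_1\gamma_2\).
Both derivatives vanish at \(0\), whence \(\partial_i\gamma_i(0)\neq0\) for \(i=1,2\).
\end{proof}

The third lemma describes the inverse of a symmetric matrix near a divisor on which it has a constant kernel.

\begin{Lem}
\label{lem:factor}
Let \(H\colon V\to V^\vee\) be a symmetric matrix of holomorphic germs on a manifold, of corank one along a smooth divisor \(\{t=0\}\).
Assume that \(Hv=t^\kappa w\), where \(v\in V\) is constant, \(\kappa\geq1\), and \(w\) is holomorphic with \(w(v)\) a unit.
Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\det H\) is \(t^\kappa\) times a unit;
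\item \(H^{-1}\zeta\) is holomorphic for every \(\zeta\in V^\vee\) with \(\zeta(v)=0\);
\item \(H^{-1}\dd H-\kappa\,\dfrac{v\otimes w}{w(v)}\,\dfrac{\dd t}t\) is holomorphic.
\end{enumerate}
\end{Lem}
\begin{proof}
In a basis with \(e_0=v\), write \(H=TM\), where \(T=\operatorname{diag}(t^\kappa,1,\dotsc,1)\) and the first row of \(M\) is \(w\).
On \(\{t=0\}\), one has \(Me_0=w(v)\,e_0\), and the complementary diagonal block of \(M\) is invertible since \(H\) has corank one.
So \(M\) is invertible, which gives (a).
If \(\zeta(v)=0\), then \(H^{-1}\zeta=M^{-1}\zeta\), which gives (b).
Lastly:
\[
  H^{-1}\dd H=M^{-1}\dd M+\kappa\,(M^{-1}e_0)\otimes w\;\frac{\dd t}t,
\]
and \(M^{-1}e_0=v/w(v)\) on \(\{t=0\}\).
\end{proof}

\subsection*{Constant kernels and zero curvature}
\begin{Thm}
\label{thm:kernel}
For a smooth hypersurface \(X=\{F=0\}\subset\P^n\) of degree \(d\geq3\), with \(n\geq3\), the following are equivalent.
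\begin{enumerate}[label=\textup{(\roman*)}]
\item For each irreducible component \(\Gamma\) of \(\Sigma_1\), there is a vector \(v_\Gamma\neq0\) such that \(H(x)\,v_\Gamma=0\) for all \(x\in\Gamma\).
\item There are pairwise non-proportional linear forms \(\alpha_i\), vectors \(v_i\) with \(\alpha_i(v_i)=1\), and integers \(\kappa_i\geq1\), such that \(\alpha_i^{\kappa_i+1}\) divides \(\partial_{v_i}F\) and:
\[
  \det H=\mathrm{const}\cdot\prod_i\alpha_i^{\kappa_i}.
\]
\item The Hessian metric of \(F\) has zero curvature.
\end{enumerate}
When they hold, \(\ker H(p)\) is spanned, for each \(p\in X\), by the vectors \(v_\Gamma\) with \(p\in\Gamma\).
\end{Thm}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Fix a component \(\Gamma\), and write \(v\bydef v_\Gamma\).
We will construct a rational map \(\alpha\colon\Gamma\dashrightarrow V^\vee\), and show that it is constant.

\smallskip
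\noindent\textsl{Expansion along \(\Gamma\).}
By \eqref{eq:euler}, \(\partial_vF\) vanishes on \(\Gamma\), so \(v\) is tangent to \(\widehat X\) along \(\widehat\Gamma\).
It is not tangent to \(\widehat\Gamma\) at a general point.
Otherwise \(\widehat\Gamma\) would be swept out by lines parallel to \(v\), and the finite map \(\nabla F\) would be constant on these lines.

The cylinder \(\widehat\Gamma+\C v\) thus has the same dimension as \(\widehat X\).
Since \(X\) is irreducible and is not a cone, \(F\) does not vanish on this cylinder.
So there is a least integer \(e\) such that \(\partial_v^eF\) is not identically zero on \(\Gamma\).
As \(\partial_v^2F=H(v,v)\), one has \(e\geq3\).

For \(1\leq j\leq e-2\), the differential of \(\partial_v^jF\) at a general point of \(\widehat\Gamma\) kills both the tangent space of \(\widehat\Gamma\) and \(v\).
It is therefore proportional to \(\nabla F\) along \(\widehat\Gamma\).
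Since \(\nabla F\) vanishes nowhere, the ratio is a regular section of \(\mathcal O_\Gamma(-j)\).
Since \(\Gamma\) is projective of positive dimension, this section is zero:
\begin{equation}
  \label{eq:vanish}
  \nabla\partial_v^jF=0\quad\text{on }\widehat\Gamma
  \qquad{\scriptstyle(1\leq j\leq e-2)}.
\end{equation}

For \(x\in\widehat\Gamma\), one has \(F(x+tv)=O(t^e)\).
Near a general point of \(\widehat\Gamma\), the cone \(\widehat X\) is hence parametrized by \((x,t)\mapsto x+tv+O(t^e)\), and \(t\) is an equation of \(\widehat\Gamma\) in \(\widehat X\).
We expand \(Hv=\nabla\partial_vF\) in powers of \(t\), and use \eqref{eq:vanish}.
With \(\kappa\bydef e-2\), this gives on \(\widehat X\):
\[
  Hv=t^\kappa w,
  \qquad
  w|_{t=0}=\frac1{\kappa!}\,\nabla\partial_v^{e-1}F,
  \qquad
  w(v)|_{t=0}=\frac1{\kappa!}\,\partial_v^eF\not\equiv0.
\]
So Lemma \ref{lem:factor} applies to \(H|_{\widehat X}\) at a general point of \(\widehat\Gamma\).
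The quotient:
\[
  \alpha\bydef\frac{w}{w(v)}\bigg|_{\widehat\Gamma}=\frac{\nabla\partial_v^{e-1}F}{\partial_v^eF}\bigg|_{\widehat\Gamma}
\]
is homogeneous of degree zero, and defines a rational map \(\Gamma\dashrightarrow V^\vee\).
It satisfies \(\alpha(v)=1\), and it kills the tangent spaces of \(\widehat\Gamma\).
In particular \(\alpha(x)=0\) at the point \(x\).

\smallskip
\noindent\textsl{Adapted charts.}
Let \(p\in\Sigma_1\), and set \(K\bydef\ker H(p)\).
By \eqref{eq:euler}, \(p\notin K\) and \(\nabla F(p)\) kills \(K\).
We can therefore choose a chart at \(p\) whose coordinate \(\zeta\bydef x_0\) also kills \(K\).
Then \(K\subset\{x_0=x_n=0\}\), and \(K=\ker g''(0)\) by Lemma \ref{lem:chart}.
We arrange that \(K\) is spanned by \(e_1,\dotsc,e_c\).

For every component \(\Gamma'\) of \(\Sigma_1\) through \(p\), one has \(v_{\Gamma'}\in K\), and on \(X\):
\[
  \partial_{v_{\Gamma'}}F=-u\,\partial_{v_{\Gamma'}}g.
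\]
Thus \(\nabla g\) maps each branch of \(\Gamma'\) into the hyperplane \(v_{\Gamma'}^\perp\), which contains \(K^\perp\).

\smallskip
\noindent\textsl{Transversality.}
We claim that if \(p\in\Gamma\setminus\Sigma_3\), then every branch of \(\Gamma\) at \(p\) is smooth and not tangent to \(v\).

In an adapted chart, the constant vector fields \(\partial_{\eta_{c+1}},\dotsc,\partial_{\eta_r}\) on the target of \(\nabla g\) are tangent to the set of critical values.
By Lemma \ref{lem:finite}(c), they lift to commuting vector fields on \(X\), whose flows preserve the critical set \(\Sigma_1\).
At \(p\), these lifts span a complement of \(K\), and \(K\) is the tangent space of the smooth germ:
\[
  S\bydef\{\partial_{c+1}g=\dotsb=\partial_rg=0\}.
\]
The flows hence identify the pair \((X,\Sigma_1)\), near \(p\), with the product of \((S,S\cap\Sigma_1)\) by a polydisc.
If \(c=1\), then \(S\cap\Sigma_1=\{p\}\), and the claim follows.

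If \(c=2\), take \(y_1,y_2\) as coordinates on \(S\).
The gradient of \(g|_S\) is \((\partial_1g,\partial_2g)|_S\).
It is finite, its critical set is \(S\cap\Sigma_1\), and its differential vanishes at \(p\).
So \(g|_S\) has order at least three and satisfies \eqref{eq:hyp}, and the claim follows from Lemma \ref{lem:plane}.

\smallskip
\noindent\textsl{The map \(\alpha\) is constant.}
Let \(p\in\Gamma\setminus\Sigma_3\), and keep an adapted chart.
By Lemma \ref{lem:factor}(b), the vector \(\nu\bydef H^{-1}\zeta\) is holomorphic on \(\widehat X\) near \(p\) outside codimension two, hence everywhere near \(p\).
It is transverse to \(\widehat X\), because by \eqref{eq:euler}:
\[
  (d-1)\,\nabla F(x)\cdot\nu=H(x,\nu)=\zeta(x)\neq0.
\]
Moreover \(w(\nu)=t^{-\kappa}\zeta(v)=0\), so \(\alpha(\nu)=0\).

Along each branch of \(\widehat\Gamma\) at \(p\), transversality gives a holomorphic decomposition:
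\[
  V=T\widehat\Gamma\oplus\C v\oplus\C\nu,
\]
and \(\alpha\) is the coordinate along \(v\).
So \(\alpha\) is holomorphic on the normalization of \(\Gamma\), outside the preimage of \(\Sigma_3\).
This preimage has codimension at least two, by Lemma \ref{lem:chart}.
Therefore \(\alpha\) extends to the whole normalization, which is compact and connected, and \(\alpha\) is constant.

\smallskip
\noindent\textsl{Conclusion.}
We now know that \(\Gamma\) lies in the hyperplane \(\{\alpha=0\}\).
Take new linear coordinates with \(x_0=\alpha\) and \(e_0=v\), and write:
\[
  F=\sum_{j=0}^dx_0^j\,F_j(x_1,\dotsc,x_n).
\]
The forms \(F_0,\dotsc,F_{e-1}\) vanish on \(\Gamma\).
Since \(F_1=0\) on \(\Gamma\) and \(X\) is smooth, \(\nabla F_0\) vanishes nowhere on \(\Gamma\).
Any two hypersurfaces of \(\P^{n-1}\) meet, so \(F_0\) is irreducible, and it is an equation of \(\Gamma\).
In particular \(\deg\Gamma=d\), and \(F_1=\dotsb=F_{e-1}=0\) for degree reasons.
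Thus \(\alpha^{\kappa+1}\) divides \(\partial_vF\), and \(\alpha^\kappa\) divides \(Hv\), hence \(\det H\).

Distinct components of \(\Sigma_1\) give distinct hyperplanes.
By Lemma \ref{lem:factor}(a), the divisor of \(\det H\) on \(X\) is \(\sum\kappa_\Gamma\Gamma\), so that:
\[
  \sum_\Gamma\kappa_\Gamma=(n+1)(d-2)=\deg\det H.
\]
The polynomial \(\det H\) therefore has no other factor.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
Write \(\partial_{v_i}F=\alpha_i^{\kappa_i+1}Q_i\).
Then:
\[
  Hv_i=\alpha_i^{\kappa_i}\bigl((\kappa_i+1)\,Q_i\,\alpha_i+\alpha_i\nabla Q_i\bigr),
\]
and \(\alpha_i\) does not divide \(Q_i\), because \(\alpha_i^{\kappa_i+1}\) does not divide \(\det H\).
At a general point of \(\{\alpha_i=0\}\subset V\), the matrix \(H\) has corank one by Lemma \ref{lem:finite}(a), so Lemma \ref{lem:factor}(c) applies.
It shows that:
\[
  A-\sum_i\kappa_i\,(v_i\otimes\alpha_i)\,\frac{\dd\alpha_i}{\alpha_i}
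\]
has no pole in codimension one.
Its coefficients are thus polynomials, homogeneous of degree \(-1\), so they vanish.
(Hence \(A\) has the shape of the Dunkl connections of \cite{CHL}.)
It follows that \(\dd A=0\), and \eqref{eq:curv} gives (iii).
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}, and of the last assertion]
Let \(R\) be an irreducible component of \(\{\det H=0\}\subset V\).
Near a general point of \(R\), write \(\nabla F\) as \((t,y)\mapsto(t^a,y)\), by Lemma \ref{lem:finite}(b).
The chain rule gives:
\[
  H=U\,T\,W,
  \qquad
  T=\operatorname{diag}(a\,t^{a-1},1,\dotsc,1),
\]
where \(U\) and \(W\) are holomorphic and invertible, and \(U\) depends only on \((t^a,y)\).
Then \(\partial_tU\) is divisible by \(t^{a-1}\).
So the coefficient \(A_t\) of \(\dd t\) in \(A\) has a simple pole along \(R\), with residue:
\[
  \rho\bydef(a-1)\,W^{-1}\operatorname{diag}(1,0,\dotsc,0)\,W\big|_{t=0}.
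\]
The image of \(\rho\) is the kernel of \(H\).

By \eqref{eq:curv}, \(\dd A=0\), so that \(\partial_{y_j}A_t=\partial_tA_{y_j}\).
A derivative in \(t\) has no residue, whence \(\partial_{y_j}\rho=0\) for all \(j\).
Some constant nonzero vector therefore lies in \(\ker H\) on an open subset of \(R\), hence on all of \(R\).
Every \(\widehat\Gamma\) is contained in some \(R\), and (i) follows.

Finally, let \(K_0\subset\ker H(p)\) be the span of the \(v_\Gamma\) with \(p\in\Gamma\).
If \(\zeta\in V^\vee\) kills \(K_0\), then \(H^{-1}\zeta\) is holomorphic on \(\widehat X\) near \(p\), by the expansion along \(\Gamma\) above and Lemma \ref{lem:factor}(b).
So \(\zeta\) lies in the image of \(H(p)\).
By symmetry of \(H(p)\), this gives \(\ker H(p)\subset K_0\).
\end{proof}

\subsection*{The case of equality}
We can now finish the proof of the main result.
By the proof of Theorem \ref{thm:ineq}, for any given proper sequence, equality holds if and only if both of the following conditions do:
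\begin{enumerate}[label=(E\arabic*)]
\item every point of \(Z_r\) is flat;
\item at every flat point \(p\), in a chart, the homogeneous parts of degree \((r+1-j)(m_p-2)\) of the \(s_j\) have no common zero except the origin.
\end{enumerate}

\begin{Thm}
\label{thm:equality}
For \(n\geq3\), equality holds in the main result if and only if the Hessian metric has zero curvature and every flat point is ordinary.
\end{Thm}
\begin{proof}
Assume that equality holds.
Let \(\Gamma\) be a component of \(\Sigma_1\), and suppose that \(\ker H\) is not constant on \(\Gamma^\circ\bydef\Gamma\setminus\Sigma_2\).
On \(\Gamma^\circ\), the matrix \(H\) has rank \(n\), and the systems \(L_2,\dotsc,L_r\) have no base point.
The map defined by \(L_2\) is not constant there, since the adjugate matrix determines the kernel.

For \(j\geq3\), the map defined by \(L_j\) has finite fibers on \(\Gamma^\circ\).
Indeed, a matrix of rank \(n\) is determined up to a scalar by its minors of any given size between \(1\) and \(n-1\), taken up to a common scalar.
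Moreover, the map \(x\mapsto[H(x)]\) is finite on \(\P^n\), being given by forms of positive degree that have no common zero, by \eqref{eq:euler}.

A general hyperplane meets any constructible set of positive dimension.
Choosing \(s_2,\dotsc,s_r\) successively general, we thus obtain a proper sequence such that \(Z_j\cap\Gamma^\circ\) is nonempty, of dimension \(r-j\), for every \(j\).
A point of \(Z_r\cap\Gamma^\circ\) is not flat, because \(r\geq2\), and this contradicts (E1).
So condition (i) of Theorem \ref{thm:kernel} holds, and the curvature vanishes.

Let \(p\) be a flat point.
In an adapted chart, \(g\) satisfies \eqref{eq:hyp}.
By (E2), the relevant homogeneous part of \(s_1\) is not zero, that is, \(\det g_m''\not\equiv0\).
Lemma \ref{lem:homog} then shows that \(p\) is ordinary.

\smallskip
Conversely, assume that the curvature vanishes and that all flat points are ordinary.
We first show by induction that \(Z_j\subset\Sigma_j\) for any proper sequence, which gives (E1).
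This is clear for \(j=1\).

Let \(Z\subset\Sigma_j\) be a component of \(Z_j\), with \(j<r\).
On the dense open subset \(Z\setminus\Sigma_{j+1}\), the corank of \(H\) is \(j\).
The kernel takes only finitely many values by Theorem \ref{thm:kernel}, so it is constant there.
For a symmetric matrix, the minors whose size is the rank are determined by the kernel, up to a common factor.
On \(Z\setminus\Sigma_{j+1}\), the elements of \(L_{j+1}\) are hence constant multiples of one nowhere vanishing section.
As \(s_{j+1}\) is not identically zero on \(Z\), it vanishes only on \(Z\cap\Sigma_{j+1}\).

Now let \(p\) be a flat point.
By Lemma \ref{lem:chart}, the homogeneous parts of degree \((r+1-j)(m_p-2)\) of the elements of \(L_j\) span the same space as the minors of size \(r+1-j\) of \(g_m''\).
Since \(\nabla g_m\) is finite, the common zeros of these minors have codimension at least \(j\) in \(\C^r\), by Lemma \ref{lem:finite}(a).
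Successive general choices of the \(s_j\) therefore satisfy (E2) at each of the finitely many flat points.
\end{proof}

\subsection*{Examples}
On the Fermat hypersurface \(\sum x_i^d=0\), the flat points are the \(\binom{n+1}{2}d\) points with exactly two nonzero coordinates.
Each of them has \(m_p=d\), so equality holds.

\smallskip
Next, let \(F=f_1(x_0,x_1)+f_2(x_2,x_3)\), for general binary forms \(f_1,f_2\).
The \(2d\) points of \(X\) on the lines \(\{x_0=x_1=0\}\) and \(\{x_2=x_3=0\}\) have \(m_p=d\).
The Hessian determinant of each \(f_i\) has \(2(d-2)\) distinct roots, none of which is a root of \(f_i\).
A pair of such roots, one for each form, defines a line of \(\P^3\) that meets \(X\) in \(d\) points where \(H\) has rank two.
This gives \(4d(d-2)^2\) further flat points.
Since:
\[
  2d\,(d-2)^2+4d\,(d-2)^2=6d\,(d-2)^2,
\]
equality holds, and there are exactly \(4d(d-2)^2+2d\) flat points.

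\smallskip
The reflection group \(G_{32}\subset\mathrm{GL}_4(\C)\) has \(40\) mirrors, all of order three, and its invariant \(F\) of degree \(12\) is nonsingular.
Its parabolic subgroups of rank two are \(\Z/3\times\Z/3\) and \(G_4\), with two and four mirrors respectively (\cite[\S6.6 and App.~C]{OT}).
If \(\alpha\) is the equation of a mirror and \(v\) is its root, invariance shows that \(\alpha^2\) divides \(\partial_vF\).
As \(\deg\det H=40\), condition (ii) of Theorem \ref{thm:kernel} holds.

By the last assertion of that theorem, the stabilizer of a flat point is one of the two subgroups above.
In an adapted chart, \(g\) is invariant under it, so \(g\) has order at least \(3\), respectively \(4\).
On the other hand, the mirrors are transverse to \(X\), so \(\det g''\) has order \(2\), respectively \(4\).
Hence \(\det g_m''\not\equiv0\), the point is ordinary by Lemma \ref{lem:homog}, and equality holds.

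\smallskip
It remains to prove the lower bound in \eqref{eq:order}.
Let \(P\) be a monic polynomial of degree \(d\) with \(\lfloor d/m\rfloor\) roots of multiplicity \(m\), and let \(X\) be the closure in \(\P^n\) of:
\[
  P(y_1)+\dotsb+P(y_{n-1})+y_n^d=\lambda.
\]
Its section at infinity is a Fermat hypersurface, so \(X\) is smooth for general \(\lambda\neq0\).
Take a point where \(y_1,\dotsc,y_{n-1}\) are among the chosen roots and \(y_n^d=\lambda\).
The tangent hyperplane there is \(\{y_n=\mathrm{const}\}\), and its intersection with \(X\) has equation \(P(y_1)+\dotsb+P(y_{n-1})=0\), of multiplicity \(m\) at that point.
There are \(d\,\lfloor d/m\rfloor^{n-1}\) such points.

\end{document}
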